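\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathfrak H}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Necessary and sufficient conditions in the central limit theorem for multiple Skorohod integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
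\maketitle

\begin{abstract}
Nourdin and Nualart gave sufficient conditions for multiple Skorohod integrals to converge stably to a conditionally Gaussian limit. We weaken these conditions and show that they then become necessary. An arbitrary sequence of Gaussian functionals has such a limit if and only if it differs, by a term vanishing in probability, from Skorohod integrals that satisfy them, and integrals of order one always suffice. In a finite sum of Wiener chaoses, and in a larger class, no correction term is needed and the convergence is characterized through the second Malliavin derivative. We also obtain a total variation bound and apply it to the weighted Hermite variations of the fractional Brownian motion, for every Hurst parameter below $1/2$.
\end{abstract}

\section{Introduction}

Let $X=\{X(h),h\in\HH\}$ be an isonormal Gaussian process over a real separable infinite-dimensional Hilbert space, and let $\{F_n,n\ge1\}$ be functionals of $X$. Write $D$ for the Malliavin derivative and $\delta^q$ for the Skorohod integral of order $q$. If the $F_n$ lie in the $q$th Wiener chaos, $q\ge2$, and have unit variance, their asymptotic normality is completely understood. By Nualart and Peccati \cite{NP} and Nualart and Ortiz-Latorre \cite{NO}, it is equivalent to $E(F_n^4)\to3$, and also to $\|DF_n\|^2\to q$ in $L^2(\Omega)$.

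\medskip
Many limits have instead the form $S\eta$, where $S\ge0$ is a functional of $X$ and $\eta\sim N(0,1)$ is independent of $X$. The basic result on such limits is due to Nourdin and Nualart \cite[Theorem 3.1]{NN}. Let $G_n=\delta^q(u_n)$, with $u_n\in\DD^{2q,2q}(\HH^{\otimes q})$ symmetric and $G_n$ bounded in $L^1(\Omega)$. They prove that $G_n$ converges stably to $S\eta$ under the following conditions:
\begin{enumerate}
\item[(i)] $\ip{u_n}{(DG_n)^{\otimes k_1}\otimes\cdots\otimes(D^{q-1}G_n)^{\otimes k_{q-1}}\otimes h}\to0$ in $L^1(\Omega)$, whenever the integers $r,k_j\ge0$ satisfy $k_1+2k_2+\cdots+(q-1)k_{q-1}+r=q$ and $h\in\HH^{\otimes r}$;
\item[(ii)] $\ip{u_n}{D^qG_n}\to S^2$ in $L^1(\Omega)$.
\end{enumerate}

Harnett and Nualart \cite{HN} extended this theorem to random vectors. Nourdin, Nualart and Peccati \cite{NNP} made it quantitative, for smooth test functions and, when $q=1$, in the Wasserstein and Kolmogorov distances. Nualart and Yoshida \cite{NY} derived asymptotic expansions, and Pratelli and Rigo \cite{PR} obtained total variation rates for certain quadratic functionals. A different criterion for multiple Wiener--It\^o integrals is due to Peccati and Taqqu \cite{PT}. In contrast with \cite{NP,NO}, these works give sufficient conditions. In another direction, Herry, Malicet and Poly \cite{HMP} and Assaad \cite{As} described the possible limit laws of Gaussian polynomials of bounded degree. We know of no converse to the theorem of \cite{NN} with a random $S$, even in a fixed chaos.

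\medskip
The aim of this paper is to turn that theorem into an equivalence. Our main result, Theorem \ref{main}, concerns \emph{arbitrary} random variables $F_n$, with no assumption of smoothness or integrability. It states that $F_n$ converges stably to $S\eta$ if and only if $F_n-\delta^q(u_n)\to0$ in probability for some $q$ and some $u_n$ satisfying (i) and (ii), where (i) is now required only for tensors $h$ built from a fixed orthonormal basis. Moreover, one can always take $q=1$. The direct implication contains the theorem of \cite{NN} and removes its boundedness assumption. For the converse, we add a small independent Gaussian variable to a smoothed version of $F_n$ and construct $u_n$ by solving a divergence equation. An example shows that some modification of $F_n$ is unavoidable. We complement the theorem with a total variation bound that is linear in the errors in (i) and (ii) for $q=1$.

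\medskip
Two applications follow. First, for a class of sequences that includes the finite sums of Wiener chaoses, we prove that no modification is needed. Stable convergence to $S\eta$ is then equivalent to the original hypotheses of \cite{NN} for an explicit integrand, and also to an intrinsic condition on $D^2F_n$ (Theorem \ref{exact}). The analogous fourth moment condition turns out to be insufficient. Second, we extend the limit theorem of \cite{NN} for weighted Hermite variations from $H\in(\frac1{4q},\frac12)$ to all $H\in(0,\frac12)$, with the rate $n^{-1/2}+n^{-2H}$ in total variation (Theorem \ref{var}). This also strengthens the bound of Ma and Nualart \cite{MN} in the range $H<\frac12$.

\medskip
Section \ref{pre} collects the tools we need. The main theorem and the total variation bound are proved in Section \ref{abs}. Section \ref{mult} deals with multiple stochastic integrals and Section \ref{fbm} with the fractional Brownian motion.

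\section{Preliminaries}\label{pre}

We use the notation of \cite{Nbook}, and we assume that the $\sigma$-field $\FF$ is generated by $X$. Fix an orthonormal basis $\{e_k,k\ge1\}$ of $\HH$. Set $X_k=X(e_k)$, $\FF_N=\sigma(X_1,\dots,X_N)$ and $E_N=E(\,\cdot\,|\FF_N)$. Let $\pi_N$ be the projection on the span of $e_1,\dots,e_N$, and let $\pi_N^\perp=1-\pi_N$. We write $\|\cdot\|_p$ for $L^p(\Omega)$ norms, also for Hilbert-valued variables. The class $\Sm$ consists of the variables $\psi(X_1,\dots,X_N)$, with $N$ arbitrary and $\psi$ smooth and bounded together with each of its derivatives.

The operator $\delta^q$ is the adjoint of $D^q$:
\begin{equation}\label{dual}
E(F\delta^q(u))=E\ip{D^qF}{u},\qquad F\in\DD^{q,2},\quad u\in\Dom\delta^q .
\end{equation}
By Meyer's inequalities \cite[Proposition 1.5.7]{Nbook}, it is continuous from $\DD^{s+q,p}(\HH^{\otimes q})$ to $\DD^{s,p}$ for $s\ge0$ and $1<p<\infty$. We denote by $J_j$ the projection on the $j$th chaos, by $P_t$ the Ornstein--Uhlenbeck semigroup and by $L$ its generator. On the sum of the chaoses of order at most $d$, all the $L^p$ norms with $p<\infty$ are equivalent, by hypercontractivity \cite[Chapter 5]{Ja}. Together with the Paley--Zygmund inequality, this shows that a tight sequence in that space is bounded in every $L^p$.

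Let $H_j$ be the \emph{monic} Hermite polynomial of degree $j$. The products $\bH_\alpha=\prod_kH_{\alpha_k}(X_k)$, indexed by the finitely supported multi-indices, form an orthogonal basis of $L^2(\Omega)$. Put $|\alpha|_N=\sum_{k>N}\alpha_k$, and let $J_j^N$ be the projection on the closed span of $\{\bH_\alpha:|\alpha|_N=j\}$. Given $\FF_N$, this is the $j$th chaos projection for the isonormal process generated by $\{X_k,k>N\}$. Define $U_N1=0$ and, for $\alpha\ne0$,
\[
U_N\bH_\alpha=\frac{\pi_N^\perp D\bH_\alpha}{|\alpha|_N}\quad\text{if }|\alpha|_N\ge1,\qquad\qquad
U_N\bH_\alpha=\frac{D\bH_\alpha}{|\alpha|_0}\quad\text{if }|\alpha|_N=0 .
\]
Thus $U_0=-DL^{-1}$, and $\pi_N^\perp U_N$ is the operator $-DL^{-1}$ of the variables $\{X_k,k>N\}$.

\begin{lemma}\label{U}
The map $U_N$ extends to a contraction from $L^2(\Omega)$ to $L^2(\Omega;\HH)$ that lowers the chaos order by one. We have $\delta(U_NF)=F-E(F)$, and the operator $\pi_NU_N=U_NE_N$ is compact. If $F$ is $\FF_M$-measurable, then $U_NF$ is $\FF_M$-measurable and takes values in $\pi_M\HH$.
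\end{lemma}

\begin{proof}
Let $j$ be the denominator in the definition of $U_N\bH_\alpha$. The identity $\delta(\ip{D\bH_\alpha}{e_k}e_k)=\alpha_k\bH_\alpha$ gives $\delta(U_N\bH_\alpha)=\bH_\alpha$ for $\alpha\neq0$. The elements $U_N\bH_\alpha$ are orthogonal, and $\|U_N\bH_\alpha\|_2^2=\|\bH_\alpha\|_2^2/j$. Since $\delta$ is closed, the first assertions follow. Compactness holds because only finitely many $\alpha$ with $|\alpha|_N=0$ have a given value of $|\alpha|_0$. The remaining claims are clear on the basis.
\end{proof}

\begin{definition}
We say that $F_n$ converges \emph{stably} to $S\eta$ if $E(Zg(F_n))\to E(Zg(S\eta))$ for every bounded continuous $g$ and every bounded $\FF$-measurable $Z$.
\end{definition}

By density and L\'evy's theorem, it is enough to check this for $Z\in\Sm$ and $g(x)=e^{i\lambda x}$, $\lambda\ge0$. Stable convergence is not affected by adding terms that tend to zero in probability.

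\section{Stable convergence and Skorohod integrals}\label{abs}

We now state our main result.

\begin{theorem}\label{main}
Let $F_n$ be any sequence of $\FF$-measurable random variables, and let $S\in L^2(\Omega)$ be nonnegative. The following are equivalent.
\begin{enumerate}
\item[(a)] $F_n$ converges stably to $S\eta$.
\item[(b)] There are $q\ge1$ and symmetric $u_n\in\Dom\delta^q$, with $G_n=\delta^q(u_n)\in\DD^{q,2q}$, such that $F_n-G_n\to0$ in probability, condition (i) holds for the tensors $h=e_{i_1}\otimes\cdots\otimes e_{i_r}$, and condition (ii) holds.
\item[(c)] There are $u_n\in\Dom\delta$, with $G_n=\delta(u_n)\in\DD^{1,2}$, such that $F_n-G_n\to0$ in probability and, in $L^1(\Omega)$,
\[
\ip{u_n}{e_k}\to0\quad\text{for each }k,\qquad\qquad\ip{u_n}{DG_n}\to S^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By Meyer's inequalities, the hypotheses of \cite[Theorem 3.1]{NN} imply (b) with $F_n=G_n$. The restriction to basis tensors matters for the converse: we have no uniform $L^2$ bound on the integrands constructed below, so we cannot reach every $h$ by density.
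\end{remark}

\begin{remark}
Under (b) we have $E(G_n^2)=E\ip{u_n}{D^qG_n}\to E(S^2)$, so $G_n^2$ is uniformly integrable. Hence $F_n-G_n\to0$ in $L^2(\Omega)$ as soon as $F_n^2$ is uniformly integrable. It follows that no order $q\ge2$ can replace the order one in (c). Indeed, $F_n=X_n$ converges stably to $\eta$, but is orthogonal to the range of $\delta^q$.
\end{remark}

The converse rests on the next lemma. Prescribing a vector field through a divergence equation is an idea familiar from Moser's method \cite{Mo} and from the theory of Stein kernels. The added Gaussian variable makes the level sets of $G$ into graphs, on each of which the equation can be solved. We write $\varphi_\tau$ for the density of $N(0,\tau^2)$.

\begin{lemma}\label{field}
Let $M\ge N$ and $\tau>0$. Let $V\in\Sm$ be centered, let $A$ be bounded, and assume that both are $\FF_M$-measurable. For $y\in\RR$, set
\[
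R_y=A\,\varphi_\tau'(y-V)+y\,\varphi_\tau(y-V).
\]
Then $G=V+\tau X_{M+1}$ can be written as $G=\delta(u)$, where $u\in\Dom\delta$ satisfies
\begin{equation}\label{fieldest}
E|\ip{u}{DG}-A|\le\int_\RR|y|\,|E(R_y)|\,dy,\qquad
E\|\pi_Nu\|\le\int_\RR\|\pi_NU_NR_y\|_2\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We regard $\FF_M$-measurable variables as functions of $x=(X_1,\dots,X_M)$, whose law is denoted by $\gamma$. The pair $(x,G)$ has density $\ell(x,y)=\varphi_\tau(y-V(x))$ with respect to $\gamma(dx)dy$, and $R_y=A\,\partial_y\ell+y\ell$. Since $\int E(R_y)dy=E(V)=0$, we may define
\begin{equation}\label{b}
b(y)=-\int_{-\infty}^yE(R_z)\,dz=\int_y^\infty E(R_z)\,dz .
\end{equation}
The map $y\mapsto R_y$ is continuous in $L^2(\gamma)$, so there is a jointly measurable $W$ with $W(\cdot,y)=U_NR_y$. It takes values in $\pi_M\HH$. Set
\[
w=\frac{W(x,G)}{\ell(x,G)},\qquad a=A+\frac{b(G)}{\ell(x,G)},\qquad u=w+\frac{a-\ip{w}{DV}}{\tau}\,e_{M+1}.
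\]

We first check that $u$ is square integrable. As $V$ and $A$ are bounded, there is a constant $C$ such that
\[
|R_y|+|b(y)|\le Ce^{C|y|}\varphi_\tau(y),\qquad \ell(x,y)\ge C^{-1}e^{-C|y|}\varphi_\tau(y).
\]
Because $U_N$ is a contraction, we deduce that
\[
E\big(\|w\|^2+|a-A|^2\big)=\iint\frac{\|W\|^2+b^2}{\ell}\,d\gamma\,dy\le2C^3\int e^{3C|y|}\varphi_\tau(y)\,dy<\infty .
\]
Since $DV$ is bounded, $u\in L^2(\Omega;\HH)$.

By construction, $\ip{u}{DG}=a$. Let $\Psi=\psi(x,G)$ with $\psi\in C_c^\infty(\RR^{M+1})$, so that $D\Psi=\nabla_x\psi+\partial_y\psi\,DG$. We integrate by parts in $x$ by means of Lemma \ref{U}, and in $y$ using $b'(y)=-E(R_y)$:
\begin{align*}
E\ip{u}{D\Psi}&=\iint\big(\ip{W}{\nabla_x\psi}+(A\ell+b)\,\partial_y\psi\big)\,d\gamma\,dy\\
&=\iint\psi\,\big(R_y-E(R_y)-A\,\partial_y\ell-b'(y)\big)\,d\gamma\,dy=\iint\psi\,y\,\ell\,d\gamma\,dy=E(\Psi G).
\end{align*}
The map $(x,z)\mapsto(x,V(x)+\tau z)$ is a diffeomorphism, so $\Psi$ ranges over all the smooth compactly supported functions of $X_1,\dots,X_{M+1}$. Moreover, $u$ and $G$ are $\FF_{M+1}$-measurable and $u$ takes values in $\pi_{M+1}\HH$. By density and conditioning, the identity extends to all $\Psi\in\DD^{1,2}$. That is, $\delta(u)=G$.

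Finally, $E|a-A|=\int|b(y)|dy$ and $E\|\pi_Nu\|=\iint\|\pi_NW\|d\gamma\,dy$. The first bound in (\ref{fieldest}) follows by using the two expressions in (\ref{b}) for $y<0$ and $y>0$ respectively. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (c) is the case $q=1$ of (b).

\medskip\noindent\emph{Step 1: (b) implies (a).} We combine the computation of \cite{NN} with a Fourier form of the interpolation in \cite{NNP}. Fix $\lambda\ge0$ and $Y,T\in\Sm$ with $T\ge0$. For $t\in[0,\lambda]$, put
\[
Y_t=Ye^{-(\lambda^2-t^2)T/2},\qquad\phi_n(t)=E(Y_te^{itG_n}).
\]
As $G_n\in\DD^{q,2q}$, H\"older's inequality shows that $Y_te^{itG_n}\in\DD^{q,2}$. By (\ref{dual}),
\[
\phi_n'(t)=tE(TY_te^{itG_n})+iE\ip{u_n}{D^q(Y_te^{itG_n})}.
\]
Expand the $q$th derivative by the Leibniz and chain rules. One of the terms is $itY_te^{itG_n}D^qG_n$, and the others involve only derivatives of $G_n$ of order less than $q$. Each $D^rY_t$ is a combination of a fixed finite set of basis tensors, with coefficients bounded uniformly in $t$. Since $u_n$ is symmetric, each of the other terms therefore contributes finitely many expressions from (i), multiplied by uniformly bounded variables. Hence, uniformly in $t\in[0,\lambda]$,
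\[
\phi_n'(t)=tE\big(Y_te^{itG_n}(T-\ip{u_n}{D^qG_n})\big)+o(1).
\]
Integrating and using (ii), we obtain
\[
\limsup_n\big|E(Ye^{i\lambda G_n})-E(Ye^{-\lambda^2T/2})\big|\le\tfrac12\lambda^2\|Y\|_\infty E|T-S^2| .
\]
Letting $T\to S^2$ in $L^1(\Omega)$ shows that $G_n$, and hence $F_n$, converges stably to $S\eta$.

\medskip\noindent\emph{Step 2: smoothing.} From now on we assume (a). Fix $N\ge1$, and set
\[
\tau=1/N,\qquad\bar S=S\one_{\{S\le N\}},\qquad\bar F_n=F_n\one_{\{S\le N\}} .
\]
Then $\bar F_n$ converges stably to $\bar S\eta$. We claim that there are centered $V_n\in\Sm$ with
\begin{equation}\label{Vn}
V_n-\bar F_n\to0\ \text{in probability},\qquad\sup_nE(V_n^8)<\infty .
\end{equation}
Indeed, $\lim_nE((|\bar F_n|\wedge c)^8)\le E((\bar S\eta)^8)<\infty$ for every $c$. So the truncations of $\bar F_n$ at levels $c_n\to\infty$ are bounded in $L^8$ if $c_n$ grows slowly enough. By tightness they coincide with $\bar F_n$ with probability tending to one, and by uniform integrability their means tend to zero. It remains to approximate them within $1/n$ in $L^8$ by elements of $\Sm$, and to center.

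Choose $M_n\ge n\vee N$ such that $V_n$ is $\FF_{M_n}$-measurable. The variables $A_n=E_{M_n}(\bar S^2)+\tau^2$ are uniformly bounded and converge in $L^2(\Omega)$ to $A=\bar S^2+\tau^2$. Apply Lemma \ref{field} to $V_n$ and $A_n$, and call $R_{n,y}$, $u_n$ and $G_n=V_n+\tau X_{M_n+1}$ the resulting objects.

\medskip\noindent\emph{Step 3: (a) implies (c).} Fix $y$. By (\ref{Vn}), $V_n$ converges stably to $\bar S\eta$. Hence, weakly in $L^2(\Omega)$,
\[
\varphi_\tau(y-V_n)\to\varphi_{\sqrt A}(y),\qquad\varphi_\tau'(y-V_n)\to\varphi_{\sqrt A}'(y)=-\frac yA\,\varphi_{\sqrt A}(y).
\]
It follows that $R_{n,y}\to0$ weakly in $L^2(\Omega)$. Thus $E(R_{n,y})\to0$ and, because $\pi_NU_N$ is compact, $\|\pi_NU_NR_{n,y}\|_2\to0$.

We also have a domination, with constants independent of $n$ and $y$. On $\{|V_n|\le|y|/2\}$ we have $|R_{n,y}|\le Ce^{-cy^2}$. On the complement we have $|R_{n,y}|\le C(1+|y|)$, and by (\ref{Vn}) this event has probability at most $C(1+|y|)^{-8}$. Therefore $\|R_{n,y}\|_2\le C(1+|y|)^{-3}$, and both integrals in (\ref{fieldest}) tend to zero by dominated convergence. We have proved that
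\begin{gather*}
\lim_nE\|\pi_Nu_n\|=0,\qquad\limsup_nE|\ip{u_n}{DG_n}-S^2|\le E(S^2\one_{\{S>N\}})+N^{-2},\\
\limsup_nE(|F_n-G_n|\wedge1)\le P(S>N)+N^{-1}.
\end{gather*}
The right-hand sides vanish as $N\to\infty$. Taking $N=N_n\to\infty$ slowly enough yields (c).
\end{proof}

The modification of $F_n$ cannot be omitted from (c).

\begin{example}\label{zigzag}
Let $z$ be the continuous map of $[0,1]$ that is the identity outside $[\frac13,\frac23]$ and has slopes $3,-3,3$ on the three thirds of this interval. It preserves the Lebesgue measure. Set $\Lambda=\Phi^{-1}\circ z\circ\Phi$, where $\Phi$ is the standard normal distribution function, and $F_n=\Lambda(X_n)$. These variables are independent and standard normal, so they converge stably to $\eta$. They are also bounded in every $\DD^{1,p}$.

Suppose that $F_n=\delta(u_n)$. Testing (\ref{dual}) against functions of $X_n$ gives $E(\ip{u_n}{e_n}|X_n)=\omega(X_n)$, where $\omega(x)=\varphi_1(x)^{-1}\int_x^\infty\Lambda(y)\varphi_1(y)dy$. Hence
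\[
E|\ip{u_n}{DF_n}-1|\ge E|\Lambda'(\eta)\omega(\eta)-1| .
\]
The right-hand side does not depend on $n$. It is positive, because $\omega$ is continuous while $\Lambda'$ jumps from a positive to a negative value.
\end{example}

The criterion of order one also controls the total variation distance. The proof of the next bound follows the Malliavin--Stein method of \cite{Stein}, with the standard deviation treated as a second variable. Stein equations depending on an additional variable appear in \cite{AJP,Tu}. The Wasserstein and Kolmogorov bounds in \cite[Theorem 3.4]{NNP} involve fractional powers of similar errors. Ours is linear, at the price of negative powers of the standard deviation.

\begin{proposition}\label{TV}
Let $F,T\in\DD^{1,2}$ with $T>0$, let $u\in\Dom\delta$, and let $Y\in\Sm$ with $0\le Y\le1$. For every Borel function $g:\RR\to[0,1]$,
\[
\big|E\big(Y(g(F)-g(T\eta))\big)\big|\le E\left[\frac{2|F-\delta(u)|+2|\ip{u}{DY}|}{T}+Y\,\frac{2|\ip{u}{DF}-T^2|+6|\ip{u}{DT}|}{T^2}\right].
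\]
In particular, the right-hand side with $Y=1$ is an upper bound for $d_{TV}(F,T\eta)$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite and, by approximation, that $g$ is continuous. We may also assume that $T$ is bounded away from zero: replace $T$ by $T+c$, and let $c\to0$ by dominated convergence. For $s>0$, put $m(s)=E(g(s\eta))$ and
\[
\theta(s,x)=\frac1{s^2}\int_{-\infty}^x(g(y)-m(s))e^{(x^2-y^2)/2s^2}dy=-\frac1{s^2}\int_x^\infty(g(y)-m(s))e^{(x^2-y^2)/2s^2}dy .
\]
This function is of class $C^1$ and solves $s^2\partial_x\theta-x\theta=g(x)-m(s)$. Moreover, $|sm'(s)|=|E((g(s\eta)-\frac12)(\eta^2-1))|\le1$.

For $x\ge0$, use the second integral and set $v=(y^2-x^2)/2s^2$. Then $x\,dy\le s^2dv$ and $dy\le s(2v)^{-1/2}dv$, while $\partial_s(s^{-2}e^{-v})=s^{-3}(2v-2)e^{-v}$. This gives $|x\theta|\le1$ and
\[
|\theta|\le\frac{\sqrt{\pi/2}}{s}\le\frac2s,\qquad|\partial_x\theta|\le\frac2{s^2},\qquad|\partial_s\theta|\le\frac1{s^2}\int_0^\infty\frac{(2v+3)e^{-v}}{\sqrt{2v}}dv=\frac{4\sqrt{\pi/2}}{s^2}\le\frac6{s^2}.
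\]
The case $x\le0$ is symmetric. Evaluate $\theta$ and its derivatives at $(T,F)$, and apply (\ref{dual}) to $Y\theta(T,F)$. We find that $E(Y(g(F)-m(T)))$ equals
\[
E\Big(Y\partial_x\theta\,\big(T^2-\ip{u}{DF}\big)-Y\partial_s\theta\,\ip{u}{DT}-\theta\,\ip{u}{DY}-Y\theta\,\big(F-\delta(u)\big)\Big),
\]
and the result follows.
\end{proof}

For the Skorohod integrals themselves, this improves the mode of convergence, with no regularity or negative moment assumption on $S$.

\begin{corollary}\label{corTV}
Let $G_n$ be as in Theorem \ref{main} (c), and let $\Omega_0\in\FF$ be contained in $\{S>0\}$. Then
\[
\sup_{g}\big|E\big(\one_{\Omega_0}(g(G_n)-g(S\eta))\big)\big|\to0,
\]
where $g$ ranges over the Borel functions with values in $[0,1]$.
\end{corollary}

\begin{proof}
It is enough to treat the case where $S\ge c>0$ on $\Omega_0$. Take $Y,T\in\Sm$ with $0\le Y\le1$ and $T\ge c$. Then $\ip{u_n}{DY}$ and $\ip{u_n}{DT}$ tend to zero in $L^1(\Omega)$. By Proposition \ref{TV}, the upper limit of the supremum is at most
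\[
2E|Y-\one_{\Omega_0}|+2c^{-2}E(Y|S^2-T^2|)+E\big(\one_{\Omega_0}\,d_{TV}(N(0,S^2),N(0,T^2))\big).
\]
Let first $Y\to\one_{\Omega_0}$ in probability, and then $T\to S\vee c$ in $L^2(\Omega)$.
\end{proof}

\section{Multiple stochastic integrals}\label{mult}

We now identify a class of sequences for which the obstruction of Example \ref{zigzag} disappears.

\begin{definition}
A sequence $F_n\in L^2(\Omega)$ has \emph{essential degree at most $d$} if
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\sum_{j>d}\|J_j^NF_n\|_2^2=0 .
\]
\end{definition}

Every sequence in the sum of the chaoses of order at most $d$ has this property. So does a sequence of multiple Skorohod integrals $\delta^d(u_n)$ whose integrands satisfy
\[
\lim_N\limsup_n\|u_n-E_Nu_n\|_{\DD^{d,2}(\HH^{\otimes d})}=0 .
\]
This follows from Meyer's inequalities, because $J_j^N\delta^d(E_Nu_n)=0$ for $j>d$.

For $F\in\DD^{2,2}$, view $D^2F$ as a random operator on $\HH$ and set
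\[
\kappa_N(F)=\big(E\|\pi_N^\perp\,D^2F\,\pi_N^\perp\|_{\op}^2\big)^{1/2}.
\]
This quantity is nonincreasing in $N$.

\begin{theorem}\label{exact}
Let $F_n$ be centered, bounded in $\DD^{3,2}$ and of finite essential degree, and let $S\in L^2(\Omega)$ be nonnegative. The following are equivalent.
\begin{enumerate}
\item[(a)] $F_n$ converges stably to $S\eta$.
\item[(d)] $E(YF_n)\to0$ and $E(YF_n^2)\to E(YS^2)$ for all $Y\in\Sm$, and $\lim_N\limsup_n\kappa_N(F_n)=0$.
\item[(e)] For some $N_n\to\infty$, the integrands $u_n=U_{N_n}F_n$, for which $F_n=\delta(u_n)$, satisfy $\ip{u_n}{h}\to0$ in $L^2(\Omega)$ for every $h\in\HH$ and $\ip{u_n}{DF_n}\to S^2$ in $L^1(\Omega)$.
\end{enumerate}
The implications (d) $\Rightarrow$ (e) $\Rightarrow$ (a) hold for every centered sequence bounded in $\DD^{2,2}$.
\end{theorem}

\begin{remark}
By Lemma \ref{U}, the $u_n$ in (e) are bounded in $\DD^{3,2}(\HH)$. So in this class the hypotheses of \cite[Theorem 3.1]{NN} with $q=1$ are necessary exactly as they are stated there. Corollary \ref{corTV} also applies to $F_n$ itself. For a fixed chaos and a constant $S$, the characterization of normal convergence by $\|D^2F_n\|_{\op}$ is due to Nourdin, Peccati and Reinert \cite{NPR}.
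\end{remark}

We need two lemmas. The first is a conditional $L^1$ form of the second order Poincar\'e inequality of \cite{Ch,NPR}.

\begin{lemma}\label{poinc}
For $F\in\DD^{2,2}$ and $N\ge0$,
\[
E\big|\ip{\pi_N^\perp U_NF}{DF}-\operatorname{Var}(F|\FF_N)\big|\le2\|DF\|_2\,\kappa_N(F).
\]
\end{lemma}

\begin{proof}
By density, we may assume that $F$ is a polynomial in finitely many $X_k$. By conditioning on $\FF_N$ and using the Cauchy--Schwarz inequality, we may assume that $N=0$. The variable $\Gamma=\ip{U_0F}{DF}$ has mean $\operatorname{Var}(F)$. We have $U_0F=\int_0^\infty e^{-t}P_tDF\,dt$ and $DU_0F=\int_0^\infty e^{-2t}P_tD^2F\,dt$. Mehler's formula and Jensen's inequality then give $\|U_0F\|_2\le\|DF\|_2$ and $E\|DU_0F\|_{\op}^2\le\frac14\kappa_0(F)^2$. Therefore $E\|D\Gamma\|\le\frac32\|DF\|_2\kappa_0(F)$. We conclude by Pisier's inequality $E|\Gamma-E(\Gamma)|\le\sqrt{\pi/2}\,E\|D\Gamma\|$, see \cite[Theorem 2.2]{Pi}.
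\end{proof}

The second lemma iterates an argument of Maurey and Pisier recorded in \cite{EI}. Its last assertion is close in spirit to the moment estimates of \cite{La} and to the structure results of \cite{HMP,As}.

\begin{lemma}\label{bern}
If $Q$ belongs to the sum of the chaoses of order at most $d$, and $p\ge2$, then
\begin{equation}\label{bernineq}
\big\|\,\|D^2Q\|_{\op}\big\|_p\le d^2\,\|\eta\|_p^{-2}\,\|Q\|_p .
\end{equation}
If a sequence $Q_n$ of such variables converges in law to $N(0,\sigma^2)$, $\sigma\ge0$, then $\kappa_0(Q_n)\to0$.
\end{lemma}

\begin{proof}
By density, let $Q$ be a polynomial on $\RR^m$, and let $x,x',x''$ be independent standard Gaussian vectors. The function $t\mapsto Q(x\cos t+x'\sin t)$ is a trigonometric polynomial of degree at most $d$. By Bernstein's inequality \cite[Chapter X]{Zy}, the $L^p(0,2\pi)$ norm of its derivative is at most $d$ times its own. Taking expectations and using rotation invariance, we get $\|\ip{\nabla Q(x)}{x'}\|_p\le d\|Q\|_p$. A second application, with $x'$ frozen, gives $\|\ip{\nabla^2Q(x)x'}{x''}\|_p\le d^2\|Q\|_p$. For a fixed matrix $K$,
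\[
E|\ip{Kx'}{x''}|^p=\|\eta\|_p^p\,E\|Kx'\|^p\ge\|\eta\|_p^{2p}\,\|K\|_{\op}^p ,
\]
and (\ref{bernineq}) follows.

For the last assertion, $Q_n$ is bounded in every $L^p$, so $\|Q_n\|_p\to\sigma\|\eta\|_p$. Hence $\limsup_n\kappa_0(Q_n)\le d^2\sigma/\|\eta\|_p$, and we let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Theorem \ref{main} shows that (e) implies (a).

\medskip\noindent\emph{Step 1: compactness.} Boundedness in $\DD^{1,2}$ gives $\sup_n\|\sum_{j>m}J_jF_n\|_2^2\le C/m$. By hypercontractivity, $F_n^2$ is therefore uniformly integrable. Moreover, for fixed $N$, the variables $E_N(F_n^2)$ lie within $C/\sqrt m$ in $L^1$ of a bounded set of polynomials of degree at most $2m$ in $X_1,\dots,X_N$. So they form a relatively compact subset of $L^1(\Omega)$. In the same way, $E_N(F_n)$ and $E_N(e^{i\lambda F_n})$ are relatively compact in $L^2(\Omega)$, since $F_n$ and $e^{i\lambda F_n}$ are bounded in $\DD^{1,2}$.

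\medskip\noindent\emph{Step 2: (d) implies (e).} By Step 1, for fixed $N$ we have $E_N(F_n)\to0$ in $L^2(\Omega)$ and $E_N(F_n^2)\to E_N(S^2)$ in $L^1(\Omega)$. Thus $\|\pi_NU_NF_n\|_2\to0$, and Lemma \ref{poinc} gives
\[
\limsup_nE|\ip{U_NF_n}{DF_n}-S^2|\le C\limsup_n\kappa_N(F_n)+E|E_N(S^2)-S^2| .
\]
The right-hand side vanishes as $N\to\infty$. If $N_n\to\infty$ slowly enough, then $\ip{u_n}{DF_n}\to S^2$ in $L^1(\Omega)$ and $\|\pi_{N_n}u_n\|_2\to0$. Finally,
\[
\|\ip{u_n}{h}\|_2\le\|h\|\,\|\pi_{N_n}u_n\|_2+\|\pi_{N_n}^\perp h\|\,\|F_n\|_2\to0 .
\]

\medskip\noindent\emph{Step 3: (a) implies (d).} The first two conditions follow from the uniform integrability of $F_n^2$. Suppose that the third fails, so that $\limsup_n\kappa_N(F_n)>c$ for some $c>0$ and all $N$. By (a) and Step 1, $E_N(e^{i\lambda F_n})\to E_N(e^{-\lambda^2S^2/2})$ in $L^2(\Omega)$ as $n\to\infty$. Let $d$ bound the essential degree. For each $N$ we can then choose a term $\hat F_N$ of the sequence, with index so large that $\kappa_N(\hat F_N)>c$ and, as $N\to\infty$,
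\[
\int_\RR E\big|E_N(e^{i\lambda\hat F_N})-E_N(e^{-\lambda^2S^2/2})\big|\,e^{-\lambda^2}d\lambda\to0,\qquad\sum_{j>d}\|J_j^N\hat F_N\|_2^2\to0 .
\]
Put $Q_N=\sum_{j\le d}J_j^N\hat F_N$. The difference $\hat F_N-Q_N$ tends to zero in $L^2(\Omega)$. It is bounded in $\DD^{3,2}$, because $J_j^N$ commutes with the chaos projections. By interpolation it tends to zero in $\DD^{2,2}$, and so
\begin{equation}\label{contra}
\liminf_N\kappa_N(Q_N)\ge c .
\end{equation}
Using martingale convergence, we also get
\[
\int_\RR E\big|E_N(e^{i\lambda Q_N})-e^{-\lambda^2S^2/2}\big|\,e^{-\lambda^2}d\lambda\to0 .
\]
Along a subsequence, almost surely, the conditional characteristic functions therefore converge for almost every $\lambda$. Hence the conditional law of $Q_N$ given $\FF_N$ converges weakly to $N(0,S^2)$.

Given $\FF_N$, the variable $Q_N$ belongs to the sum of the chaoses of order at most $d$ in $\{X_k,k>N\}$. By Lemma \ref{bern}, $Z_N=E_N\|\pi_N^\perp D^2Q_N\pi_N^\perp\|_{\op}^2$ tends to zero almost surely along the subsequence. By (\ref{bernineq}) with $p=2$, we have $Z_N\le d^4E_N(Q_N^2)\le d^4E_N(\hat F_N^2)$, so the $Z_N$ are uniformly integrable. Thus $\kappa_N(Q_N)^2=E(Z_N)\to0$ along the subsequence, contradicting (\ref{contra}).
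\end{proof}

In a fixed chaos we obtain the converse of \cite[Proposition 4.1]{NN}. Below, $I_{m-1}$ acts on the first $m-1$ variables of a tensor of order $m$.

\begin{corollary}
Let $m\ge2$, let $F_n=I_m(g_n)$ with $g_n\in\HH^{\odot m}$, and let $S\in L^2(\Omega)$ be nonnegative. Then $F_n$ converges stably to $S\eta$ if and only if there are $\hat g_n\in\HH^{\otimes m}$, symmetric in the first $m-1$ variables, such that $u_n=I_{m-1}(\hat g_n)$ satisfies $F_n=\delta(u_n)$ and
\[
\ip{\hat g_n\otimes_{m-1}\hat g_n}{h^{\otimes2}}\to0\quad\text{for all }h\in\HH,\qquad\ip{u_n}{DF_n}\to S^2\quad\text{in }L^1(\Omega).
\]
\end{corollary}

\begin{proof}
The first quantity equals $E(\ip{u_n}{h}^2)/(m-1)!$, so sufficiency follows from Theorem \ref{main}. Conversely, a tight sequence in the $m$th chaos is bounded in $\DD^{3,2}$. We apply Theorem \ref{exact}, noting that $U_NF_n$ belongs to the $\HH$-valued chaos of order $m-1$.
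\end{proof}

\begin{example}
The assumption on the degree is needed for (a) to imply (d). The variables $X_{3n}\cos X_{3n+1}+X_{3n+2}\sin X_{3n+1}$ are independent, standard normal and bounded in every $\DD^{s,p}$. However, their $\kappa_N$ equals a fixed positive constant as soon as $3n>N$.
\end{example}

\begin{example}
The condition on $\kappa_N$ in (d) cannot be replaced by $E(F_n^4)\to3E(S^4)$. Consider, in the third chaos, $F_n=H_2(X_1)X_n+cH_3(X_n)$ for $n\ge2$. The first two conditions in (d) hold with $S^2=H_2(X_1)^2+6c^2$, and a direct computation gives
\[
E(F_n^4)-3E(S^4)=192c+432c^2+3240c^4 .
\]
This polynomial has a negative root. For that value of $c$ the fourth moments match, but (d) fails because $\ip{D^2F_n}{e_n\otimes e_n}=6cX_n$. Hence $F_n$ does not converge stably to $S\eta$.
\end{example}

\section{Weighted Hermite variations of the fractional Brownian motion}\label{fbm}

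\subsection{Statement of the result}

Let $B$ be a fractional Brownian motion on $[0,1]$ with Hurst parameter $H\in(0,\frac12)$. We write $B_t=X(\varepsilon_t)$, where $\varepsilon_t=\one_{[0,t]}$ and $\HH$ is the completion of the step functions for the inner product $\ip{\varepsilon_s}{\varepsilon_t}=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. The function $\rho(x)=\frac12(|x+1|^{2H}-2|x|^{2H}+|x-1|^{2H})$ satisfies $|\rho(x)|\le C|x|^{2H-2}$ for $|x|\ge1$.

Fix $q\ge2$ and a smooth function $f$, each derivative of which has at most exponential growth. We do not seek minimal smoothness here. Set
\begin{gather*}
V_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(B_{k/n})H_q\big(n^H(B_{(k+1)/n}-B_{k/n})\big),\qquad
K_n=\frac{(-1)^q}{2^q\,n^{qH+1/2}}\sum_{k=0}^{n-1}f^{(q)}(B_{k/n}),\\
S^2=\sigma^2\int_0^1f(B_t)^2dt,\qquad\sigma^2=q!\sum_{r\in\mathbb Z}\rho(r)^q .
\end{gather*}
For $H>\frac1{2q}$, the stable convergence of $V_n$ to $S\eta$ was proved in \cite{NNT}. That of $V_n-K_n$ was proved in \cite[Theorem 5.3]{NN} for $H>\frac1{4q}$. For $\frac1{2q}<H<\frac12$, and under a negative moment condition on $S$, Ma and Nualart \cite{MN} showed that $|E\phi(V_n)-E\phi(S\eta)|\le C(n^{-H}+n^{1/2-qH})$ when $\phi$ and its first $2q+1$ derivatives are bounded. (These works need only $f\in C^{2q}$.) An explicit integrand of order one yields the following.

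\begin{theorem}\label{var}
For every $H\in(0,\frac12)$, $V_n-K_n$ converges stably to $S\eta$. If $E(S^{-4})<\infty$, then
\begin{align*}
d_{TV}(V_n-K_n,S\eta)&\le C\big(n^{-1/2}+n^{-2H}\big),\\
d_{TV}(V_n,S\eta)&\le C\big(n^{-1/2}+n^{-2H}+n^{1/2-qH}\big).
\end{align*}
\end{theorem}

The moment condition holds, for instance, when $f(0)\ne0$. Indeed, in that case $P(S^2\le s)\le P(\sup_{t\le Cs}|B_t|\ge c)$ for small $s$. We do not claim that the rates are optimal.

\subsection{An auxiliary estimate}

The indices $k,l$ run from $0$ to $n-1$. We use the notation
\begin{gather*}
h_k=n^H(\varepsilon_{(k+1)/n}-\varepsilon_{k/n}),\qquad\xi_k=X(h_k),\qquad\partial_kY=\ip{DY}{h_k},\\
f_k^{(i)}=f^{(i)}(B_{k/n}),\qquad a_{l,k}=\ip{\varepsilon_{l/n}}{h_k},\qquad a_k=a_{k,k}.
\end{gather*}
Then $\partial_k\xi_l=\ip{h_k}{h_l}=\rho(k-l)$ and $\partial_kf_l^{(i)}=a_{l,k}f_l^{(i+1)}$. From the formula
\begin{equation}\label{cov}
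\ip{\varepsilon_t}{h_k}=\tfrac12n^{-H}\big((k+1)^{2H}-k^{2H}-|k+1-nt|^{2H}+|k-nt|^{2H}\big)
\end{equation}
we obtain, as in \cite[Lemma 5.1]{NN},
\begin{equation}\label{sums}
|\ip{\varepsilon_t}{h_k}|\le n^{-H},\qquad\sum_k|\ip{\varepsilon_t}{h_k}|\le2n^H,\qquad\sum_k\ip{\varepsilon_t}{h_k}^2\le2 .
\end{equation}
We write $Y=O(c)$ if $\|Y\|_{\DD^{s,p}}\le C_{s,p}\,c$ for all $s\ge0$ and $p\ge2$, with constants independent of $n$ and of the other indices. The variables $f_k^{(i)}$ and $H_j(\xi_k)$ are $O(1)$. We have $O(c)O(c')=O(cc')$, and $\partial_kO(c)=O(c)$.

\begin{lemma}\label{avg}
Suppose that $Y_k=O(c_k)$, and let $|c|=(\sum_kc_k^2)^{1/2}$. Then, for each $j\ge0$,
\[
\delta\Big(\sum_kY_kh_k\Big)=O(|c|),\qquad\sum_kY_kH_j(\xi_k)=\sum_k\partial_k^jY_k+O(|c|).
\]
\end{lemma}

\begin{proof}
Since $\sum_r|\rho(r)|<\infty$, any vectors $y_k$ in a Hilbert space satisfy
\begin{equation}\label{schur}
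\Big\|\sum_ky_k\otimes h_k\Big\|^2\le C\sum_k\|y_k\|^2 .
\end{equation}
Apply this to $y_k=D^iY_k$. Minkowski's inequality in $L^{p/2}$ and Meyer's inequalities give the first claim. The second follows by induction on $j$ from the identity
\begin{equation}\label{step}
YH_j(\xi_k)=\delta\big(YH_{j-1}(\xi_k)h_k\big)+H_{j-1}(\xi_k)\,\partial_kY . \qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{var}}

\noindent\emph{Step 1: the integrand.} Define
\[
w_k(f)=\sum_{r=0}^{q-1}a_k^rf_k^{(r)}H_{q-1-r}(\xi_k),\qquad u_n=\frac1{\sqrt n}\sum_kw_k(f)h_k,\qquad G_n=\delta(u_n).
\]
By (\ref{schur}), $u_n$ is bounded in every $L^p(\Omega;\HH)$. By (\ref{step}), the sum over $r$ telescopes:
\[
\Psi_k(f):=\delta(w_k(f)h_k)=f_kH_q(\xi_k)-a_k^qf_k^{(q)} .
\]
Formula (\ref{cov}) gives $|a_k^q-(-\frac12n^{-H})^q|\le Cn^{-qH}((k+1)^{2H}-k^{2H})$. Since $q\ge2$, it follows that
\begin{equation}\label{rem}
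V_n-G_n=O(n^{1/2-qH}),\qquad V_n-K_n-G_n=O(n^{-1/2}).
\end{equation}
Moreover, Lemma \ref{avg} and (\ref{sums}) show that, uniformly in $t$,
\begin{equation}\label{first}
\ip{u_n}{\varepsilon_t}=\frac q{\sqrt n}\sum_k\ip{\varepsilon_t}{h_k}\,a_k^{q-1}f_k^{(q-1)}+O(n^{-1/2})=O(n^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: expansion of $\ip{u_n}{DG_n}$.} For $1\le i\le q$, the Leibniz rule gives
\begin{equation}\label{der}
\partial_k^iG_n=\frac1{\sqrt n}\sum_l\Big[a_{l,k}^i\Psi_l(f^{(i)})+\sum_{m=1}^i\binom im\frac{q!}{(q-m)!}\,a_{l,k}^{i-m}\rho(k-l)^mf_l^{(i-m)}H_{q-m}(\xi_l)\Big].
\end{equation}
Taking $i=1$ and using the first part of Lemma \ref{avg}, we get $\partial_kG_n=O(n^{-1/2}(1+b_k))$, where $b_k^2=\sum_la_{l,k}^2$. By (\ref{sums}), $\sum_kb_k^2\le2n$. Now $\ip{u_n}{DG_n}=n^{-1/2}\sum_kw_k(f)\,\partial_kG_n$, so the second part of the lemma yields
\begin{align*}
\ip{u_n}{DG_n}&=\frac1{\sqrt n}\sum_{r=0}^{q-1}\sum_ka_k^r\,\partial_k^{q-1-r}\big(f_k^{(r)}\partial_kG_n\big)+O(n^{-1/2})\\
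&=\frac1{\sqrt n}\sum_{i=1}^q\binom qi\sum_ka_k^{q-i}f_k^{(q-i)}\,\partial_k^iG_n+O(n^{-1/2}).
\end{align*}
After inserting (\ref{der}), the last sum becomes a fixed linear combination of the terms
\[
T_i'=\frac1n\sum_{k,l}a_k^{q-i}a_{l,k}^ia_l^qf_k^{(q-i)}f_l^{(q+i)},\qquad T_{i,m}=\frac1n\sum_lZ_l^{i,m}H_{q-m}(\xi_l),
\]
where $1\le i\le q$, $0\le m\le i$ and
\[
Z_l^{i,m}=\sum_ka_k^{q-i}a_{l,k}^{i-m}\rho(k-l)^mf_k^{(q-i)}f_l^{(i-m)} .
\]
The coefficient of $T_{q,q}$ is $q!$.

Put $c_0=1$ and $c_m=n^{-(q-m)H}$ for $m\ge1$. The absolute values of the deterministic coefficients in $Z_l^{i,m}$ add up to at most $Cc_m$. For $m=0$ this follows from (\ref{sums}) and $q\ge2$, and it also gives $T_i'=O(n^{-qH})$. For $m\ge1$ it follows from the summability of $\rho$. Each application of $\partial_l$ to $Z_l^{i,m}$ produces a factor $a_{k,l}$ or $a_l$, so $\partial_l^jZ_l^{i,m}=O(c_mn^{-jH})$. For $m<q$, Lemma \ref{avg} then gives
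\[
T_{i,m}=O\big(c_m(n^{-1/2}+n^{-(q-m)H})\big)=O(n^{-1/2}+n^{-2H}).
\]
We conclude that
\begin{equation}\label{second}
\ip{u_n}{DG_n}=\frac{q!}n\sum_{k,l}\rho(k-l)^qf_kf_l+O(n^{-1/2}+n^{-2H}).
\end{equation}

\medskip\noindent\emph{Step 3: the limit of the main term.} Write $f_kf_l=\frac12(f_k^2+f_l^2)-\frac12(f_k-f_l)^2$. We have $\|(f_k-f_l)^2\|_2\le C(|k-l|/n)^{2H}$ and $\sum_r|r|\,|\rho(r)|^q<\infty$. So the main term in (\ref{second}) is within $Cn^{-2H}$, in $L^2(\Omega)$, of $\sigma^2n^{-1}\sum_kg(B_{k/n})$, where $g=f^2$. Next,
\[
\int_0^1g(B_t)dt-\frac1n\sum_kg(B_{k/n})=\int_0^1\frac1n\sum_k\big(g(B_{(k+\theta)/n})-g(B_{k/n})\big)\,d\theta .
\]
Let $h_k^\theta=(n/\theta)^H(\varepsilon_{(k+\theta)/n}-\varepsilon_{k/n})$. By Taylor's formula, the integrand is within $Cn^{-2H}$, in $L^2(\Omega)$, of
\[
\frac{\theta^H}{n^{1+H}}\sum_kg'(B_{k/n})X(h_k^\theta)=\frac{\theta^H}{n^{1+H}}\,\delta\Big(\sum_kg'(B_{k/n})h_k^\theta\Big)+\frac1n\sum_kg''(B_{k/n})\ip{\varepsilon_{k/n}}{\varepsilon_{(k+\theta)/n}-\varepsilon_{k/n}} .
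\]
Since $\ip{h_k^\theta}{h_l^\theta}=\rho((k-l)/\theta)$, inequality (\ref{schur}) holds for the $h_k^\theta$, uniformly in $\theta\in(0,1]$. The first term is therefore $O(n^{-1/2-H})$. The second is $O(n^{-2H})$. Altogether,
\begin{equation}\label{third}
\|\ip{u_n}{DG_n}-S^2\|_2\le C(n^{-1/2}+n^{-2H}).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Choose the basis $\{e_k\}$ by orthonormalizing the $\varepsilon_t$ with $t$ rational. Then (\ref{rem}), (\ref{first}) and (\ref{third}) give condition (c) of Theorem \ref{main} for $V_n-K_n$, which proves the stable convergence.

If $E(S^{-4})<\infty$, then $S>0$, $S\in\DD^{1,2}$ and $DS=\sigma^2S^{-1}\int_0^1f(B_t)f'(B_t)\varepsilon_t\,dt$. Hence
\[
|\ip{u_n}{DS}|\le\sigma\Big(\int_0^1f'(B_t)^2\ip{u_n}{\varepsilon_t}^2dt\Big)^{1/2},
\]
and $\|\ip{u_n}{DS}\|_2\le Cn^{-1/2}$ by (\ref{first}). Apply Proposition \ref{TV} with $Y=1$, $T=S$, $u=u_n$, and $F=V_n-K_n$ or $F=V_n$. The $L^2$ norms of $F-G_n$ and $\ip{u_n}{D(F-G_n)}$ are controlled by (\ref{rem}). Both bounds now follow from (\ref{third}) and the Cauchy--Schwarz inequality. \qed

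\end{document}
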